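\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\large\bf A short proof of divisorial canonicity\\ for Fano double
hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We give a new proof of Pukhlikov's theorem that a general Fano double
hypersurface of index one and dimension at least 6 is divisorially
canonical. Hypertangent divisors and their regularity conditions are
replaced by one open condition, which is checked on two explicit
rational varieties.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main result.} We work over ${\mathbb C}$. Let $M\geq 6$,
$m\geq 3$, $l\geq 2$ be integers with $m+l=M+1$. Two forms $f,g$ of
degrees $m$ and $2l$ on ${\mathbb P}={\mathbb P}^{M+1}$ define a scheme
$$
V=\{f=0,\ y^2=g\}\subset{\mathbb P}(1^{M+2},l)
$$
and a double cover $\sigma\colon V\to\{f=0\}$. Let ${\cal F}_{\rm sm}$
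be the open set of pairs $(f,g)$ for which $V$ is smooth of dimension
$M$. Equivalently, $\{f=0\}$ and $\{f=g=0\}$ are smooth complete
intersections. The pull-back $H$ of the hyperplane class is then ample
and base point free, and
$$
\mathop{\rm Pic}V={\mathbb Z}H,\quad K_V=-H,\quad H^M=2m.
$$
The section ring of $H$ is
${\mathbb C}[x_0,\dots,x_{M+1},y]/(f,y^2-g)$. We reprove the main
theorem of [1].

\smallskip
{\bf Theorem 1} (Pukhlikov). {\it For all $(f,g)$ in a non-empty Zariski
open subset of ${\cal F}_{\rm sm}$, all $n\geq 1$ and all
$D\in|-nK_V|$, the pair $(V,\frac1nD)$ is canonical.}

\medskip
{\bf 0.2. Direct products.} This property of $V$ is called divisorial
canonicity. By [2], a direct product of primitive Fano varieties that
have it is birationally superrigid. Thus general double hypersurfaces
can serve as factors of such products.

\medskip
{\bf 0.3. Notation and standard facts.} Let $E$ be a prime divisor over
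$V$, possibly on $V$ itself. We write $\nu_E$ for its valuation, $a(E)$
for its discrepancy and $Z(E)\subset V$ for its centre, and put
$$
A(E)=a(E)+1,\qquad b(E)=\nu_E({\cal I}_{Z(E)})\geq 1.
$$
Germs of subvarieties are algebraic. The statement that $(S,\Delta|_S)$
is log canonical (lc) at a point $o$ includes the requirement that the
germ $(S,o)$ is not contained in the support of $\Delta$. We use four
general results.

\smallskip
(F1) {\it Semicontinuity} ([3, Theorem 3.1], [4, Sec. 9.5.D]). Let
${\cal S}\to B$ be a smooth morphism of varieties with a section
$\beta\mapsto o_\beta$, let $s$ be a regular function on ${\cal S}$, and
let $n\geq 1$. The points $\beta$ for which
$({\cal S}_\beta,\frac1n\mathop{\rm div}s|_{{\cal S}_\beta})$ is lc at
$o_\beta$ form a Zariski open set.

\smallskip
(F2) {\it Inversion of adjunction} ([5, Theorem 5.50], applied
repeatedly). Let $R_1,\dots,R_k$ be smooth divisor germs on $V$ meeting
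transversally at $o$, let $S$ be their intersection, and let $\Delta$ be
an effective ${\mathbb Q}$-divisor. If $(S,\Delta|_S)$ is lc at $o$,
then so is $(V,\Delta+\sum R_i)$.

\smallskip
(F3) {\it Multiplier ideals} ([4, Chapter 9]). Let
$\Delta\sim_{\mathbb Q}tH$ be effective. Its multiplier ideal satisfies
$$
\nu_E({\cal J}(\Delta))>\nu_E(\Delta)-A(E)
$$
for every $E$. Its zero set is the union of the centres of those $E$ for
which $\nu_E(\Delta)\geq A(E)$. For an integer $k>t$, the sheaf
${\cal J}(\Delta)\otimes{\cal O}_V(K_V+(k+M)H)$ is globally generated.
This last claim is Nadel vanishing combined with Castelnuovo--Mumford
regularity [4, Theorems 9.4.8 and 1.8.5].

\smallskip
(F4) {\it The multiplicity bound of Pukhlikov and Cheltsov} (see
[6, Proposition 2.1]). On a smooth complete intersection of codimension
$k$ in a projective space, a divisor cut out by a form of degree $n$ has
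multiplicity at most $n$ along every subvariety of dimension at least
$k$.

\medskip
{\bf 0.4. The structure of the paper.} Put $\Delta=\frac1nD$. For
general $V$ and every exceptional $E$ we prove that
\begin{equation}\label{main}
\nu_E(\Delta)+b(E)\leq A(E).
\end{equation}
This gives $\nu_E(\Delta)\leq a(E)$, which is Theorem 1.

In \S 1 we introduce a condition, called tameness, on the divisors of
one fixed linear system $|NH|$. In \S 2 we show that it implies
(\ref{main}) for divisors of all degrees. In \S 3 we construct two tame
rational varieties, singular away from a marked point. In \S 4 we apply
this construction in dimension $\lfloor M/2\rfloor+1$ and deduce, by
taking linear sections, that a general $V$ is tame at every point.

\medskip
{\bf 0.5. Remarks.} The proof in [1] blows up a point and estimates
multiplicities along an arbitrary hyperplane of the exceptional divisor
by means of hypertangent divisors. It has three cases and six regularity
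conditions, several of which concern the components of special
subvarieties. Later papers on other families [7--9] use the same
technique, and we know of no other proof of Theorem 1. The argument
below uses neither this technique nor any lemma of [1], although we
follow [1] in treating centres of large dimension by (F4). Our open set
is less explicit than the one in [1], and we do not consider the
singular fibres studied in [1, \S 5].

The values $l=2,3$ need no separate treatment here. We mention this
because we could not reproduce the last numerical estimate of \S 3 in
the arXiv version of [1] for these values. The hypertangent divisors
listed there give us the products $m/4$ and $5m/16$, whereas $m/3$ is
required. We have not compared this with the journal version.

Several ideas come from other work. Riedl and Yang [10] use linear
sections to pass from a general point in one dimension to all points in
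another. Their bad property passes from a section to the ambient
variety, and ours passes in the opposite direction. Lemma 4.1 is a
variant of Green's restriction theorem, proved by the usual argument
with Borel-fixed subspaces [11]. Degeneration to monomials is a standard
way to estimate log canonical thresholds [12], and Ito [13] used toric
degenerations to estimate Seshadri constants of general hypersurfaces.
Approximation by multiplier ideals goes back to Demailly; it is applied
to thresholds in families in [14]. De Fernex and Zhuang used the
multiplier ideal of an enlarged boundary in their work on superrigidity,
see [15].

\section{Tame double covers}

{\bf 1.1. The condition of general position.} Fix the constants
$$
C=2m(M+1)^M,\qquad N=3(M+1)(C+1)^{M-1}-1.
$$
Their values matter only in \S 2.

We need the condition for degenerate varieties too. For $d\geq 3$, give
the variables $x_0,\dots,x_{d+1}$ weight 1 and $y$ weight $l$. Let
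${\cal P}_d$ be the variety of triples $(f,G,o)$ in which
\begin{itemize}
\item $f,G\in{\mathbb C}[x_0,\dots,x_{d+1},y]$ are coprime weighted
homogeneous polynomials of degrees $m$ and $2l$;
\item $o$ is a point of $X=\{f=G=0\}\subset{\mathbb A}^{d+2}=\{x_0=1\}$
at which $df$ and $dG$ are linearly independent.
\end{itemize}
Let ${\cal R}_N$ be the component of degree $N$ of
${\mathbb C}[x,y]/(f,G)$. Its elements give functions on $X$.

\smallskip
{\bf Definition 1.1.} A triple in ${\cal P}_d$ is {\it tame} if for
every non-zero $s\in{\cal R}_N$ there is a smooth three-dimensional germ
$o\in S\subset X$ such that $(S,\frac1N\mathop{\rm div}s|_S)$ is lc at
$o$.

\smallskip
The germ $S$ may depend on $s$. We call $V$ {\it tame at} $o$ if
$(f,y^2-g,o)$ is tame. This is a property of the divisors in $|NH|$ near
$o$, so it does not depend on the coordinates.

\smallskip
{\bf Proposition 1.1.} {\it For $(f,g)$ in a non-empty Zariski open
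subset of ${\cal F}_{\rm sm}$, the variety $V$ is tame at every point.}

\smallskip
We prove this in \S 4, using the next two lemmas.

\medskip
{\bf 1.2. Deformations and linear sections.}

\smallskip
{\bf Lemma 1.1.} {\it The tame triples form a Zariski open subset of
${\cal P}_d$.}

{\bf Proof.} Since $f,G$ is a regular sequence, the spaces ${\cal R}_N$
have constant dimension and form a vector bundle on ${\cal P}_d$.
Suppose that a germ $S$ as in the definition exists for $(f,G,o,s)$. Cut
it out on $X$ by polynomials $h_1,\dots,h_{d-3}$ such that $df$, $dG$
and the $dh_i$ are independent at $o$. For nearby $(f',G',o',s')$ the
equations
$$
f'=G'=0,\qquad h_i=h_i(o')
$$
define a smooth family of threefold germs. By (F1), the quadruples that
admit no suitable germ form a closed subset of the projectivized bundle.
Its image in ${\cal P}_d$ is closed. Q.E.D.

\smallskip
{\bf Lemma 1.2.} {\it Let $(f,g)\in{\cal F}_{\rm sm}$, and let $o\in V$
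lie over the origin of the chart
${\mathbb C}^{M+1}=\{x_0=1\}\subset{\mathbb P}$. Suppose that
$(f|_\Lambda,y^2-g|_\Lambda,o)$ is a tame triple for some linear
subspace $\Lambda\subset{\mathbb C}^{M+1}$ of dimension $d+1$. Then $V$
is tame at $o$.}

{\bf Proof.} Let $0\neq s\in H^0(V,NH)$. Consider the pairs
$(v,\Lambda')$, where $\Lambda'$ is a subspace of dimension $d+1$ and
$v\in V$ lies over $\Lambda'\setminus\{0\}$. They form a Grassmann
bundle over an open subset of $V$, hence an irreducible variety. The
condition $s(v)\neq 0$ defines a non-empty open subset of it. By Lemma
1.1, so does the condition that the section by $\Lambda'$ is tame.
Therefore $s$ has non-zero restriction to some tame section. That
section contains the required germ $S$. Q.E.D.

\section{Proof of inequality (\ref{main}) for a tame double cover}

In this section $V$ is smooth and tame at every point, $D\in|nH|$ and
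$\Delta=\frac1nD$. For a prime divisor $E$ over $V$ we write
$\nu,A,b,Z$ for $\nu_E,A(E),b(E),Z(E)$, and put
$j=\mathop{\rm codim}Z$.

\medskip
{\bf 2.1. Three estimates.}

\smallskip
{\bf Lemma 2.1.} {\it Let $\Gamma$ be an effective
${\mathbb Q}$-divisor. Suppose that through a general point $o\in Z$
there is a smooth germ $S$ of dimension $e$ with $(S,\Gamma|_S)$ lc at
$o$. Then
$$
\nu(\Gamma)+(j-e)b\leq A.
$$}

{\bf Proof.} Realize $E$ on a smooth model of $V$. Take a general point
$q\in E$, with image $o\in Z$, and a local equation $\eta$ of $E$ at
$q$. Choose local coordinates $z_1,\dots,z_M$ at $o$ with
${\cal I}_Z=(z_1,\dots,z_j)$. The map $E\to Z$ is smooth at $q$, so
$\eta,z_{j+1},\dots,z_M$ are part of a coordinate system at $q$. Let
$E'$ be the divisor given by the monomial valuation with weights
$1,b,\dots,b$ in these functions. Its centre on $V$ is $o$. The relative
canonical divisor equals $a(E)E$ near $q$, so
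$$
A(E')=A+(M-j)b,\qquad \nu_{E'}({\mathfrak m}_o)\geq b,\qquad
\nu_{E'}(\Gamma)\geq\nu(\Gamma).
$$
Write $S$ as a transversal intersection of $M-e$ smooth divisors. By
(F2), applied to $E'$, we get $\nu(\Gamma)+(M-e)b\leq A+(M-j)b$. Q.E.D.

\smallskip
Taking $e=3$ and using tameness, we obtain
\begin{equation}\label{degN}
\tfrac1N\nu(D')+2b\leq A\qquad\mbox{for } D'\in|NH|,\ j\geq 5.
\end{equation}

{\bf Lemma 2.2.} {\it Inequality (\ref{main}) holds if $2\leq j\leq 4$.}

{\bf Proof.} The variety
$\widetilde V=\{f=0,\ w^{2l}=g\}\subset{\mathbb P}^{M+2}$ is a smooth
complete intersection of codimension 2, because $\{f=0\}$ and
$\{f=g=0\}$ are smooth. The substitution $y=w^l$ gives a finite
surjection $\widetilde V\to V$. The pull-back of $D$ is cut out by a
form of degree $n$, and multiplicities do not decrease under pull-back.
Since $\dim Z\geq M-4\geq 2$, (F4) gives
$\mathop{\rm mult}_Z\Delta\leq 1$. So the restriction of $\Delta$ to a
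general smooth curve germ through a general point of $Z$ is lc. Apply
Lemma 2.1 with $e=1$. Q.E.D.

\smallskip
Set $\varepsilon=(M+1)/(N+1)$, so that $3\varepsilon=(C+1)^{1-M}$.

\smallskip
{\bf Lemma 2.3.} {\it If $j\geq 5$, then
$(1-\varepsilon)\nu(\Delta)+\frac32b\leq A$.}

{\bf Proof.} By (F3) with $k=N-M+1$, the sheaf
${\cal J}((N-M)\Delta)\otimes{\cal O}_V(NH)$ is globally generated. A
non-zero section gives $D'\in|NH|$ with
$\nu(D')>(N-M)\nu(\Delta)-A$. Together with (\ref{degN}) this yields
$$
(N-M)\nu(\Delta)+2Nb<(N+1)A.
$$
Divide by $N+1$. Q.E.D.

\medskip
{\bf 2.2. Removing the error term.} By Lemmas 2.2 and 2.3,
\begin{equation}\label{weak}
(1-\varepsilon)\nu(\Delta)+b\leq A\qquad\mbox{whenever } j\geq 2.
\end{equation}
The next lemma makes up for the loss of $\varepsilon$.

\smallskip
{\bf Lemma 2.4.} {\it If $D$ is prime and $n\geq 2$, then
$(1+2\varepsilon)\nu(\Delta)<A$ for every $E$.}

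{\bf Proof.} The numbers $\kappa_j=1-\varepsilon+(C+1)^{1-j}$ satisfy
$$
2>\kappa_1>\dots>\kappa_M=1+2\varepsilon,\qquad
(C+1)\kappa_j=\kappa_{j-1}+C(1-\varepsilon).
$$
We show by induction on $j$ that $\kappa_j\nu(\Delta)<A$ for all $E$
with centre of codimension $j$. For $j=1$ this holds because $A=1$ and
$\nu(\Delta)\leq\frac12$.

Let $j\geq 2$ and put $J={\cal J}(\kappa_{j-1}\Delta)$. By the induction
hypothesis, the zero set of $J$ has codimension at least $j$. By (F3)
with $k=2$, the sheaf $J\otimes{\cal O}_V((M+1)H)$ is globally
generated. Hence $j$ general sections of it cut out a subscheme of pure
codimension $j$ and of $H$-degree $2m(M+1)^j\leq C$. It follows that
${\cal O}_{V,Z}/J{\cal O}_{V,Z}$ has length at most $C$. So
${\cal I}_Z^{\,C}\subset J$ at the generic point of $Z$, and
$$
\kappa_{j-1}\nu(\Delta)-A<\nu(J)\leq Cb.
$$
Adding $C$ times (\ref{weak}) cancels $b$ and gives
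$(C+1)\kappa_j\nu(\Delta)<(C+1)A$. Q.E.D.

\medskip
{\bf 2.3. End of the proof.} As $\mathop{\rm Pic}V={\mathbb Z}H$, the
divisor $\Delta$ is a convex combination of divisors $\frac{1}{n_i}D_i$
with $D_i\in|n_iH|$ prime. So we may assume that $D$ is prime. By Lemma
2.2 we may also assume that $j\geq 5$. If $n=1$, apply (\ref{degN}) to
$D'=ND$. If $n\geq 2$, add the inequality of Lemma 2.4 to twice that of
Lemma 2.3. The result is $3\nu(\Delta)+3b<3A$. This proves (\ref{main})
and reduces Theorem 1 to Proposition 1.1.

\section{Two tame examples}

{\bf 3.1. Polynomials of small degree in each variable.}

\smallskip
{\bf Lemma 3.1.} {\it Let $P\in{\mathbb C}[t_1,\dots,t_d]$, $d\geq 3$,
be non-zero, of degree at most $N$ in each variable and of total degree
at most $3N$. Then $(S,\frac1N\mathop{\rm div}P|_S)$ is lc at the origin
for some three-dimensional linear subspace $S\subset{\mathbb C}^d$.}

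{\bf Proof.} First let $P=t_1^{\alpha_1}\cdots t_d^{\alpha_d}$, and take
$S$ general. Any three of the planes $S\cap\{t_i=0\}$ meet only at the
origin, so blowing up the origin gives a log resolution. In the log
pull-back the planes have coefficients $\alpha_i/N\leq 1$, and the
exceptional divisor has coefficient $\sum\alpha_i/N-2\leq 1$. Thus the
pair is lc.

For arbitrary $P$, choose integer weights $\omega_i$ for which exactly
one monomial of $P$ has the least weight, say $\omega$. The polynomial
$\tau^{-\omega}P(\tau^{\omega_1}t_1,\dots,\tau^{\omega_d}t_d)$ is a
non-zero multiple of that monomial at $\tau=0$. By (F1) the claim holds
for it for some $\tau\neq 0$. After a linear change of variables this is
the claim for $P$. Q.E.D.

\medskip
{\bf 3.2. The construction.} Let $d\geq 4$ and $m\leq 2d-2$. Put $r=d-2$
and write
$$
m=2k+1+\theta,\qquad \theta\in\{0,1\},\quad 1\leq k\leq r.
$$
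Denote the $d+2$ variables of weight 1 by $x_0,x_1,x_2,u_0,\dots,u_r$.
Choose distinct numbers $\gamma_0,\dots,\gamma_k$. Adding the same
constant to all of them, we arrange that
$\theta\gamma_0+2(\gamma_1+\dots+\gamma_k)=0$. Put $\gamma_i=\gamma_k$
for $k<i\leq r$. Define $\lambda_i=x_0+\gamma_ix_1$,
$L=\lambda_1\cdots\lambda_k$ and
$$
f_0=\lambda_0^{1+\theta}L^2\left[\frac{u_0}{\lambda_0}-
\sum_{i=1}^r\Bigl(\frac{u_i}{\lambda_i}-
\theta\,\frac{u_0}{\lambda_0}\Bigr)^2\right].
$$
This is a homogeneous polynomial of degree $m$. By the choice of the
$\gamma_i$, in the chart $x_0=1$ we have
\begin{equation}\label{jet}
f_0=u_0-\sum_{i=1}^r(u_i-\theta u_0)^2+(\mbox{terms of order}\geq 3).
\end{equation}

The polynomial $f_0$ is irreducible. Indeed, over ${\mathbb C}(x_0,x_1)$
a linear change of the $u_i$ turns the bracket into the irreducible
polynomial $u_0-\sum_{i\geq 1}u_i^2$. By Gauss's lemma it remains to see
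that the coefficients of $f_0$ in ${\mathbb C}[x_0,x_1]$ have no common
factor. The coefficient of $u_0^{1+\theta}$ is a non-zero constant times
$L^2$. For $1\leq i\leq k$, the coefficient
$-\lambda_0^{1+\theta}L^2/\lambda_i^2$ of $u_i^2$ is not divisible by
$\lambda_i$. So there is no common factor.

Finally, put
$$
G_1=y^2-x_0^{2l-2}(x_1^2-4x_0x_2),\qquad
G_2=x_0^l\,y-(x_1^2-x_2^2)^l.
$$

{\bf Proposition 3.1.} {\it The triples $(f_0,G_1,0)$ and $(f_0,G_2,0)$
lie in ${\cal P}_d$ and are tame.}

{\bf Proof.} Let $G$ be $G_1$ or $G_2$. The differentials of $f_0$ and
$G$ at the origin are independent. Modulo $x_0$, the polynomial $f_0$ is
non-zero and involves neither $x_2$ nor $y$, while every irreducible
factor of $G$ involves one of them. Hence the homogeneous polynomials
$x_0,f_0,G$ form a regular sequence, in any order. So the triple lies in
${\cal P}_d$, and $x_0$ is not a zero divisor modulo $(f_0,G)$. In
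particular ${\cal R}_N$ embeds in the coordinate ring of $X$.

In the chart $x_0=1$ the equation $G=0$ eliminates $x_2$ (for $G_1$) or
$y$ (for $G_2$). Since $f_0$ is irreducible, $X$ is integral.

We now parametrize $X$. The quadratic form
$\Phi=\sum_{3\leq i<i'\leq d}t_it_{i'}$ in $r\geq 2$ variables is
non-degenerate. So $\Phi=\phi_1^2+\dots+\phi_r^2$ for some independent
linear forms $\phi_i(t_3,\dots,t_d)$. Set
$$
x_0=1,\quad x_1=t_1+t_2,\quad u_0=\lambda_0\Phi,\quad
u_i=\lambda_i(\phi_i+\theta\Phi)\quad(1\leq i\leq r),
$$
$$
(x_2,y)=\begin{cases}
(t_1t_2,\ t_1-t_2)&\mbox{if }G=G_1,\\
(t_1-t_2,\ (4t_1t_2)^l)&\mbox{if }G=G_2.
\end{cases}
$$
These formulas define a morphism ${\mathbb C}^d\to X$. It is an
isomorphism between Zariski neighbourhoods of the origins, since
$t_1\pm t_2$ are among the coordinates and
$\phi_i=u_i/\lambda_i-\theta u_0/\lambda_0$.

Each coordinate of weight 1 has degree at most 1 in every $t_i$, and
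total degree at most 3. For $y$ these degrees are at most $l$ and $3l$.
Therefore a non-zero $s\in{\cal R}_N$ pulls back to a non-zero
polynomial to which Lemma 3.1 applies. Q.E.D.

\section{Proof of tameness for a general double cover}

{\bf 4.1. A restriction lemma.} Let ${\cal U}=\bigoplus_i{\cal U}_i$ be
a finite direct sum, where ${\cal U}_i$ is the space of forms of degree
$k_i\geq k\geq 1$ in $z_1,\dots,z_{M+1}$. For a linear subspace
$\Lambda\subset{\mathbb C}^{M+1}$, let ${\cal U}_\Lambda$ be the same
sum of spaces of forms on $\Lambda$.

\smallskip
{\bf Lemma 4.1.} {\it Let ${\cal Z}\subset{\cal U}$ be constructible and
let $1\leq c\leq M$. Suppose that for a general $\Lambda$ of codimension
$c$ the image of ${\cal Z}$ in ${\cal U}_\Lambda$ is not dense. Then
$\mathop{\rm codim}{\cal Z}\geq\binom{c+k}{k}$.}

{\bf Proof.} We may assume that ${\cal Z}$ is a smooth irreducible
locally closed subvariety. Let $T\subset{\cal U}$ be its tangent space
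at some point. If $T$ mapped onto ${\cal U}_\Lambda$ for one $\Lambda$,
it would do so for a general $\Lambda$, and
${\cal Z}\to{\cal U}_\Lambda$ would be dominant. So $T$ maps onto no
${\cal U}_\Lambda$.

The subspaces of dimension $\dim T$ with this property form a closed
subset of a Grassmannian. It is invariant under
$GL_{M+1}$ and under rescaling the summands ${\cal U}_i$. By Borel's
fixed point theorem it contains a subspace $T'$ fixed by these
rescalings and by all invertible substitutions
$z_a\mapsto\sum_{a'\geq a}\beta_{aa'}z_{a'}$. Then $T'=\bigoplus T_i$,
where $T_i\subset{\cal U}_i$ is spanned by monomials. Moreover, a
monomial of $T_i$ stays in $T_i$ when a factor $z_a$ is replaced by
$z_{a'}$ with $a'>a$.

Take $\Lambda=\{z_1=\dots=z_c=0\}$. Since $T'$ does not map onto
${\cal U}_\Lambda$, some $T_i$ misses a monomial $\mu$ in
$z_{c+1},\dots,z_{M+1}$. Every monomial of degree $k_i$ in
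$z_1,\dots,z_{c+1}$ can be turned into $\mu$ by such replacements. So
$T_i$ misses all $\binom{c+k_i}{k_i}\geq\binom{c+k}{k}$ of them. Q.E.D.

\smallskip
From now on $d=\lfloor M/2\rfloor+1$ and $c=M-d$. Then $d\geq 4$ and
$m\leq M-1\leq 2d-2$, so Proposition 3.1 applies. Also $c\geq 2$, whence
\begin{equation}\label{num}
\binom{c+2}{2}\geq 2c+2\geq M,\qquad\binom{c+3}{3}>M,\qquad
\binom{c+4}{2}>M.
\end{equation}

For $p\in{\mathbb P}$, let ${\cal B}(p)\subset{\cal F}_{\rm sm}$ consist
of the pairs for which $f(p)=0$ and $V$ is not tame at some point over
$p$. By Lemma 1.1 these sets are the fibres of a constructible subset of
${\cal F}_{\rm sm}\times{\mathbb P}$. Since $\dim{\mathbb P}=M+1$,
Proposition 1.1 follows from the estimate
\begin{equation}\label{codim}
\mathop{\rm codim}{\cal B}(p)\geq M+2.
\end{equation}
To prove it, take affine coordinates centred at $p$ and decompose into
homogeneous parts:
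$$
f=q_1+\dots+q_m,\qquad g=w_0+w_1+\dots+w_{2l}.
$$
Below, $\Lambda\subset{\mathbb C}^{M+1}$ is a general linear subspace of
codimension $c$, that is, of dimension $d+1$.

\medskip
{\bf 4.2. Points on the branch divisor.} Let $w_0=0$. As $V$ is smooth,
$q_1$ and $w_1$ are linearly independent. Fix them, and let ${\cal U}$
be the space of the remaining components of $f$ and $g$. These have
degree at least 2.

In suitable coordinates on $\Lambda$ we have $q_1|_\Lambda=u_0$ and
$w_1|_\Lambda=-4x_2$, as in the example $(f_0,G_1)$. By Proposition 3.1
and Lemma 1.1, the points of ${\cal U}_\Lambda$ that give tame triples
form a non-empty open set. By Lemma 1.2 the restrictions of pairs in
${\cal B}(p)$ avoid this set. Lemma 4.1 with $k=2$ and (\ref{num}) show
that these pairs have codimension at least $M$ in ${\cal U}$. With the
two conditions $f(p)=g(p)=0$, this gives (\ref{codim}) for the part of
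${\cal B}(p)$ where $w_0=0$.

\medskip
{\bf 4.3. Points outside the branch divisor.} Rescaling $g$, we may
assume that $w_0=1$. The two points over $p$ are exchanged by the
covering involution, so we consider only the point $o$ with $y=1$. To
gain one more unit of codimension, we now fix the 2-jets of $f$ and $g$.

\smallskip
{\bf Lemma 4.2.} {\it Consider a 2-jet $(q_1+q_2,\ 1+w_1+w_2)$ in $d+1$
variables, where $q_1\neq 0$ and $q_2|_{\{q_1=0\}}$ has rank at least
$r=d-2$. It is the 2-jet of a pair $(f,g)$ for which $(f,y^2-g,o)$ is
tame.}

{\bf Proof.} Let $\Omega$ be the set of 2-jets of all pairs with
$f(0)=0$, $g(0)=1$ that give tame triples. It is open, by Lemma 1.1 and
because a linear projection is an open map. It is invariant under linear
changes of variables and under rescaling $f$.

By Proposition 3.1 and Lemma 1.1, the triple $(f_0,G_2+\alpha y^2,0)$ is
tame for some $\alpha\neq 0$. In the chart $x_0=1$,
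$$
4\alpha(G_2+\alpha y^2)=(2\alpha y+1)^2-
\bigl(1+4\alpha(x_1^2-x_2^2)^l\bigr).
$$
Take $2\alpha y+1$ and $u_i-\theta u_0$ $(i\geq 1)$ as new coordinates.
Since $l\geq 2$, formula (\ref{jet}) shows that $\Omega$ contains
$$
\xi=(u_0-u_1^2-\dots-u_r^2,\ 1).
$$

For the given jet, choose coordinates $x_1,x_2,u_0,\dots,u_r$ in which
$q_1=u_0$ and $q_2$ restricts to $-u_1^2-\dots-u_r^2$ on
$\{x_1=x_2=u_0=0\}$. Multiply $x_1,x_2,u_0$ by $\tau^2$, multiply
$u_1,\dots,u_r$ by $\tau$, and divide the first component of the jet by
$\tau^2$. As $\tau\to 0$ the result tends to $\xi$. Since $\Omega$ is
open and invariant, it contains the given jet. Q.E.D.

\smallskip
We return to $M+1$ variables. Here $q_1\neq 0$, and $q_2|_{\{q_1=0\}}$
is a quadratic form in $M$ variables. If its rank is less than $d-2$,
then its corank is at least $c+3$. Such forms have codimension
$\binom{c+4}{2}>M$.

Otherwise fix $q_1,q_2,w_1,w_2$, and let ${\cal U}$ be the space of the
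remaining components, which have degree at least 3. The restriction of
the 2-jet to a general $\Lambda$ satisfies the assumptions of Lemma 4.2.
So the points of ${\cal U}_\Lambda$ that give tame triples again form a
non-empty open set. By Lemma 1.2 and Lemma 4.1 with $k=3$, the pairs in
${\cal B}(p)$ have codimension at least $\binom{c+3}{3}>M$ in
${\cal U}$.

In both cases the further condition $f(p)=0$ gives codimension at least
$M+2$. This proves (\ref{codim}), and with it Proposition 1.1 and
Theorem 1.

{\small
\section*{References}

\begin{enumerate}
\item Pukhlikov A.V., Birational geometry of Fano double covers,
Sbornik: Mathematics {\bf 199} (2008), no. 8, 1225--1250;
arXiv:0712.0078.

\item Pukhlikov A.V., Birational geometry of Fano direct products,
Izvestiya: Mathematics {\bf 69} (2005), no. 6, 1225--1255.

\item Demailly J.-P. and Koll\'ar J., Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds,
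Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 525--556.

\item Lazarsfeld R., Positivity in Algebraic Geometry I, II, Springer,
2004.

\item Koll\'ar J. and Mori S., Birational Geometry of Algebraic
Varieties, Cambridge University Press, 1998.

\item Suzuki F., Birational rigidity of complete intersections, Math. Z.
{\bf 285} (2017), 479--492; arXiv:1507.00285.

\item Eckl T. and Pukhlikov A.V., On the global log canonical threshold
of Fano complete intersections, arXiv:1412.4952.

\item Pukhlikov A.V., Canonical and log canonical thresholds of Fano
complete intersections, arXiv:1704.00021.

\item Pukhlikov A.V., Canonical and log canonical thresholds of multiple
projective spaces, arXiv:1906.11802.

\item Riedl E. and Yang D., Applications of a grassmannian technique in
hypersurfaces, arXiv:1806.02364.

\item Green M., Generic initial ideals, in: Six Lectures on Commutative
Algebra, Progr. Math. {\bf 166}, Birkh\"auser, 1998, 119--186.

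\item de Fernex T., Ein L. and Musta\c{t}\u{a} M., Multiplicities and
log canonical threshold, J. Algebraic Geom. {\bf 13} (2004), 603--615.

\item Ito A., Seshadri constants via toric degenerations, J. Reine
Angew. Math. {\bf 695} (2014), 151--174.

\item Blum H. and Liu Y., Openness of uniform K-stability in families of
${\mathbb Q}$-Fano varieties, arXiv:1808.09070.

\item Koll\'ar J., The rigidity theorem of
Fano--Segre--Iskovskikh--Manin--Pukhlikov--Corti--Cheltsov--de
Fernex--Ein--Musta\c{t}\u{a}--Zhuang, arXiv:1807.00863.
\end{enumerate}
}

\end{document}
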